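# Emergent $\mathcal N=4$ Yang–Mills Theory on Coincident Giant Gravitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operator $(\det Z)^p$ of $U(N)$ $\mathcal N=4$ Yang–Mills theory describes $p$ coincident D3-branes. We prove that, throughout the 1/16-BPS sector, the one-loop dynamics of its light excitations converges as $N\to\infty$ to the full non-planar one-loop dynamics of $\mathcal N=4$ Yang–Mills theory with gauge group $U(p)$ and the same coupling. The result covers the scalars, fermions and field strength of the sector with all their derivatives, and any fixed number of quanta. Gravitons decouple, and the error is $O(N^{-1/2})$. We also prove that the equivalence does not extend to the whole theory. In the $so(6)$ sector, two quanta of the would-be free $U(1)$ multiplet scatter through a massive open string, with matrix element $g_{YM}^2/(26\pi^2p)$.

## 1 Introduction

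Giant gravitons are D3-branes in $AdS_5\times S^5$, and in the dual gauge theory they are created by determinants. A stack of them should therefore support a second Yang–Mills theory, with its own gauge group and its own three-sphere. Balasubramanian, Berenstein, Feng and Huang [1] gave evidence for this. They proposed operators for several branes with strings attached, found that the counting obeys Gauss' law, and saw a one-loop expectation value double when two branes coincide. They left open whether the strings have the interactions of a gauge theory. We address that question at one loop for coincident maximal giants.

The kinematics is now well understood through restricted Schur polynomials [2] and Gauss graphs [3], and the energies of stretched strings are known [4]. The closest derivations of worldvolume dynamics are [5, 6]. They work within the $su(2|3)$ sector, take the branes far apart so that the gauge group is broken to $U(1)^p$, and compare with the s-wave of the worldvolume theory. For branes that expand in $AdS_5$ there is a classical non-Abelian match [7].

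There has also been progress on protected quantities. The index of modifications of $(\det Z)^p$ is that of a $U(p)$ theory in which two scalars play the role of derivatives [8]. The action of the supercharge on modified determinants has been described by homological algebra [9, 10]. We borrow ideas from these works. They do not determine anomalous dimensions, which depend on the inner product as well.

In Sec. 2 we recall the 1/16-BPS, or $psu(1,2|3)$, sector. In Sec. 3 we show that the open strings form the singlet part of a $U(p)$ Fock space. In Sec. 4 we find all the light strings and show that their norms are exactly those required by a second $\mathcal N=4$ multiplet. In Sec. 5 we prove the main result: the supercharges and the time evolution converge to those of the $U(p)$ theory, and its whole spectrum in this sector appears. In Sec. 6 we show that the match fails outside the sector. Two longer calculations are in the appendices.

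## 2 The 1/16-BPS sector

Let $x=(z_1,z_2,\theta_1,\theta_2,\theta_3)$ be two even and three odd coordinates. For a monomial $x^m$, let $|m|$ be its degree and $m!$ the product of the factorials of its exponents. The letters of the sector are $N\times N$ matrices $\phi_m$. They form an odd superfield, on which the supercharge acts as an odd derivation [11]:

$$C(x)=\sum_{m\neq0}x^m\phi_m,\qquad QC=C^2. \tag{1}$$

The letters of degree one are the scalars $X,Y,Z=\phi_{\theta_1},\phi_{\theta_2},\phi_{\theta_3}$ and the gauginos $\lambda_\alpha=\phi_{z_\alpha}$.

The space of states $\mathcal H_N$ consists of the $U(N)$-invariant polynomials in the letters. It has the Fock inner product in which the matrix entries are orthogonal oscillators. The norm of each entry and the one-loop dilatation operator are

$$\|\phi_m\|^2=\frac{(|m|-1)!}{m!},\qquad \delta\Delta=\frac{g_{YM}^2}{8\pi^2}H_N,\qquad H_N=\{Q,Q^\dagger\}. \tag{2}$$

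These are Eqs. (2.7), (3.3) and (3.13) of [12], up to rescalings, and they are exact in $N$. The degrees in the five coordinates are conserved, and the states of given degrees form a finite-dimensional space.

Let $R$ be the algebra of formal words in the letters, and let $\delta$ be the derivation (1) of $R$. Distinct words are orthogonal, and the norm of a word is the product of the norms of its letters. We use one standard fact, Koszul duality for a free supercommutative algebra [13]. Setting the letters of degree at least two to zero, and making the others supercommute, gives an isomorphism

$$H(R,\delta)=\mathbb C[X,Y,Z]\otimes\Lambda[\lambda_1,\lambda_2]. \tag{3}$$

Throughout, $p$ and the excitation are held fixed as $N\to\infty$. Constants may depend on both.

## 3 Strings on coincident branes and Gauss' law

### 3.1 The Fock space

As in [8–10, 14], we write the determinants as an integral over fermions $\chi_i^a,\bar\chi_i^a$, with $i\le N$ and $a\le p$. For a word $W$ with $\ell$ letters define

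$$\hat W=N^{-\ell/2}W,\qquad b_W^{ab}=\sum_{i,j}W_{ij}\,\bar\chi_i^a\chi_j^b,\qquad B_W=b_{\hat W},\qquad T_W=\mathrm{Tr}\,\hat W .$$

The $p\times p$ matrix $B_W$ is an open string, and $T_W$ with $\ell\ge1$ is a closed string. We write $\mathrm{tr}$ for the $p\times p$ trace. A polynomial $f(B,T)$ defines the state

$$\iota_Nf=\frac1{\|(\det Z)^p\|}\int d\bar\chi\,d\chi\;e^{\mathrm{tr}\,b_Z}f(B,T). \tag{4}$$

Call a word *reduced* if it neither begins nor ends with $Z$. The empty word is reduced. The reduced words span $\bar R=R/(ZR+RZ)$. Since $\delta Z=0$, the derivation $\delta$ descends to a differential $\bar\delta$ on $\bar R$.

Consider formal polynomials in the closed strings and the reduced open strings. Give them the Fock inner product with
$$\langle B_W^{ab},B_{W'}^{cd}\rangle=\langle W,W'\rangle\,\delta^{ac}\delta^{bd},$$
and with $\langle T_W,T_{W'}\rangle$ equal to $\langle W,W'\rangle$ summed over the graded cyclic rotations of $W'$. The group $U(p)$ conjugates the $B_W$. Let $\Pi_G$ be the projector onto its singlets, and let $\mathcal F$ be the space of singlets.

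**Proposition 1.** *One has $\iota_Nf=\iota_N\Pi_Gf$, and*

$$\langle\iota_Nf,\iota_Ng\rangle=\langle f,\Pi_Gg\rangle+O(N^{-1/2}). \tag{5}$$

The first statement holds because the measure in (4) is $U(p)$ invariant. The second is proved in Appendix A, for any alphabet containing $Z$. Thus Gauss' law is the only constraint on a fixed set of reduced strings at large $N$.

We will often use the following consequence. If a finite sum $\sum_kN^{k/2}\iota_Nf_k$ with $f_k\in\mathcal F$ vanishes for all large $N$, then every $f_k$ vanishes. We may therefore compare coefficients of powers of $N$.

### 3.2 The action of the supercharges

Integration by parts in $\bar\chi$ gives the open loop equation [8, 10]

$$b^{ab}_{wZ}\,f\;\simeq\;\delta^{ab}\,\mathrm{Tr}(w)\,f-\sum_{u,c}b^{ac}_{wu}\frac{\partial f}{\partial b_u^{bc}} . \tag{6}$$

Here $\simeq$ means equality inside (4), and the usual signs appear for odd words. There is a mirror identity for $b_{Zw}$. Each use deletes one $Z$, so any polynomial can be rewritten in reduced words in finitely many steps.

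Let $Q_0$ be the derivation $B_W\mapsto B_{\bar\delta W}$, $T_W\mapsto T_{\delta W}$.

**Proposition 2.** *There are $N$-independent linear maps $Q_1,S_1,S_2,\dots$ on $\mathcal F$ such that*

$$Q\,\iota_Nf=\iota_N(\sqrt N\,Q_0+Q_1)f,\qquad Q^\dagger\iota_Nf=\iota_N(\sqrt N\,Q_0^\dagger+S_1+N^{-1/2}S_2+\cdots)f. \tag{7}$$

*The second sum is finite for each $f$.*

*Proof.* Since $\delta$ adds one letter, $QB_W=\sqrt NB_{\delta W}$ and $QT_W=\sqrt NT_{\delta W}$. No letter splits into $ZZ$, because $\theta_3^2=0$. So the non-reduced terms of $\delta W$ have the form $Zw$ or $wZ$, with $w$ nonempty and reduced. One use of (6) turns each of these into reduced words, with a factor $N^{-1/2}$. This gives the first formula.

The operator $Q^\dagger$ is $U(N)$ invariant and removes two letters while adding one. Inside (4) it cuts and rejoins words, including factors $\mathrm{tr}\,b_Z$ brought down from the exponent. After (6) is applied, the result is a finite sum $\sum_kN^{k/2}\iota_Nf_k$. For every $g\in\mathcal F$,

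$$\langle\iota_Ng,Q^\dagger\iota_Nf\rangle=\langle Q\iota_Ng,\iota_Nf\rangle=\sqrt N\,\langle Q_0g,f\rangle+O(1).$$

By (5), $f_k=0$ for $k>1$ and $f_1=Q_0^\dagger f$. ∎

The differential $Q_0$ preserves the number of open strings and the total degrees of the words. It therefore acts within finite-dimensional spaces, and there is a Hodge decomposition

$$\mathcal F=\mathcal K\oplus\mathrm{im}\,Q_0\oplus\mathrm{im}\,Q_0^\dagger,\qquad \mathcal K=\ker Q_0\cap\ker Q_0^\dagger. \tag{8}$$

The leading term of $H_N$ is $N\{Q_0,Q_0^\dagger\}$. We call the states in $\mathcal K$ *light* and those orthogonal to it *massive*. Let $\Pi$ be the projector onto $\mathcal K$.

## 4 The light open strings

The operator $\{Q_0,Q_0^\dagger\}$ is a sum of nonnegative one-string operators. So $\mathcal K$ is the singlet part of the Fock space built on their kernels. The closed-string kernel consists of the planar BPS single traces, which are the gravitons [11]. We call their Fock space $\mathcal G$. It remains to find

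$$V=\ker\bar\delta\cap\ker\bar\delta^\dagger\subset\bar R .$$

Define an odd derivation $D$ of $R$ by $DC=Z-\partial_{\theta_3}C$. It sends a letter $\phi_m$ without $\theta_3$ to $\pm\phi_{\theta_3m}$, and it kills the other letters. From (2), its adjoint is the derivation $D^\dagger C=\theta_3\,(x\cdot\partial)C$. Evaluating on $C$ gives $\{\delta,D\}C=[Z,C]$ and $\{\delta,D^\dagger\}C=0$. Hence

$$\{\delta,D\}=[Z,\,\cdot\,],\qquad \{\delta^\dagger,D\}=0. \tag{9}$$

Let $A=\mathbb C[X,Y]\otimes\Lambda[\lambda_1,\lambda_2]$, and let $A_+$ be its part of positive degree. For a monomial $y\in A$, let $\sigma(y)\in R$ be the graded average over all orderings of its letters.

**Proposition 3.** *One has $V=\sigma(A)\oplus D\sigma(A_+)$. The words $\sigma(y)$ and $D\sigma(y)$ built from monomials are mutually orthogonal. If $y$ has exponents $m$ and degree $n$, then*

$$\|\sigma(y)\|^2=\frac{m!}{n!},\qquad \|D\sigma(y)\|^2=\frac{m!}{(n-1)!}. \tag{10}$$

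*Proof.* Left multiplication by $Z$ is injective on $R$ and on (3), so $H(R/ZR)=A$. Right multiplication by $Z$ on $R/ZR$ kills only the empty word. This gives an exact sequence of complexes

$$0\to (R/ZR)/\mathbb C\xrightarrow{\ \cdot Z\ }R/ZR\to\bar R\to0 .$$

The first map induces the zero map $A_+\to A$ on cohomology. Therefore $0\to A\to H(\bar R)\to A_+\to0$ is exact.

The words $\sigma(y)$ represent the subspace $A$. By (9), $\delta D\sigma(y)=[Z,\sigma(y)]$. So $D\sigma(y)$ is closed in $\bar R$, and its class maps to $-y\in A_+$. The two families thus represent all of $H(\bar R)$.

A graded-symmetric word is orthogonal to every expression containing a graded commutator, so $\delta^\dagger\sigma(y)=0$. Then (9) gives $\delta^\dagger D\sigma(y)=0$. Both families lie in $V\cong H(\bar R)$, and hence they span it.

Finally, $\sigma(y)$ is a signed average of $n!/m!$ orthonormal words. The map $D$ sends $X,Y,\lambda_1,\lambda_2$ to four other orthonormal letters. So $D/\sqrt n$ is an isometry on words of length $n$ in $X,Y,\lambda_1,\lambda_2$. This gives (10) and the orthogonality. ∎

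**The emergent multiplet.** Regard the generators of $A$ as coordinates of a new superspace,

$$(z_1',z_2',\theta_1',\theta_2')=(X,Y,\lambda_1,\lambda_2),$$

and add an odd coordinate $\theta_3'$. Let $C'=\sum x'^m\phi_m'=\beta+\theta_3'\alpha$ be the superfield (1) of a $U(p)$ theory, with $\alpha$ and $\beta$ independent of $\theta'_3$. Its supercharge acts by

$$Q'\beta=\beta^2,\qquad Q'\alpha=[\beta,\alpha].$$

Its space of states $\mathcal H_p$ and its Hamiltonian $H_p$ are defined by (2). Put

$$a=\sigma(\alpha)+D\sigma(\beta)=\sum_{m\ne0}w_m\otimes\phi_m'. \tag{11}$$

By Proposition 3, the words $w_m$ are an orthogonal basis of $V$. Both cases of (10) give $\|w_m\|^2=m!/(|m|-1)!$, which is exactly the reciprocal of $\|\phi'_m\|^2$. So (11) pairs unit light strings with unit letters of the $U(p)$ theory. The field content was expected from the index [8]. The agreement of norms is what will fix the Hamiltonian.

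Up to signs, some entries of the dictionary are:

| Field on the branes | Word |
|---|---|
| scalar $\phi'_{\theta_3'}$ and its derivatives | $\sigma(X^jY^k)$ |
| scalars $\phi'_{\theta'_\alpha}$, $\alpha=1,2$ | covariant derivatives $\nabla_\alpha Z$ |
| gauginos $\phi'_{z_1'},\ \phi'_{z_2'}$ | $\phi_{\theta_3\theta_1},\ \phi_{\theta_3\theta_2}$ |
| fermions $\phi'_{\theta_3'\theta'_\alpha}$ | $\lambda_\alpha$ |
| field strength $\phi'_{\theta_1'\theta_2'\theta_3'}$ | $\frac12(\lambda_1\lambda_2-\lambda_2\lambda_1)$ |

## 5 Emergence of the $U(p)$ dynamics

Let $e_k$ be a homogeneous orthonormal basis of $\mathcal H_p$ with real coefficients. Define $J_N$ by expanding an $Np\times Np$ determinant:

$$\frac{\det M}{\|(\det Z)^p\|}=\sum_k(J_Ne_k)\;e_k(\phi'),\qquad M=Z\otimes1+\hat a. \tag{12}$$

Extend $J_N$ to $\mathcal H_p\otimes\mathcal G$ by multiplying with the graviton traces on the right. Operators of the $U(p)$ theory, including its fermion parity $(-1)^F$, act trivially on $\mathcal G$.

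**Theorem 1.** *Fix $p\geq1$ and $f,g\in\mathcal H_p\otimes\mathcal G$.*

1. *The inner products converge:* $\langle J_Nf,J_Ng\rangle=\langle f,g\rangle+O(N^{-1/2})$.

2. *There is a dressed state $\tilde J_Nf=J_Nf+O(N^{-1/2})$, linear in $f$, such that in norm*
$$Q\tilde J_Nf=J_N(-1)^FQ'^\dagger f+O(N^{-1/2}),\qquad Q^\dagger\tilde J_Nf=J_NQ'(-1)^Ff+O(N^{-1/2}).$$

3. *For all real $t$,*
$$\|e^{-itH_N}J_Nf-J_Ne^{-itH_p}f\|\le c\,(1+|t|)\,N^{-1/2}.$$

4. *Let $E$ be an eigenvalue of $H_p$ of multiplicity $k$ at degrees $(n_1,\dots,n_5)$. For large $N$, the operator $H_N$ has at least $k$ eigenvalues equal to $E+O(N^{-1/2})$ at degrees $(n_3,n_4,n_1,n_2,pN-n_5)$.*

### 5.1 The cubic vertex

In terms of (4), the left side of (12) is $\iota_N\mathcal E$, where

$$\mathcal E=\Pi_G\exp\sum_{m,a,b}B_{w_m}^{ab}\,(\phi_m')^{ab}=\sum_k(je_k)\,e_k .$$

The exponent pairs orthonormal oscillators with orthonormal letters. So $j$, extended by the identity on $\mathcal G$, is a unitary map $\mathcal H_p\otimes\mathcal G\to\mathcal K$, and $J_N=\iota_Nj$. Part 1 follows from Proposition 1.

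Next we compute $q=\Pi Q_1\Pi$. By (9), $QM=[Z,\hat\sigma(\beta)]$. Substitute $Z=M-\hat a$ and use $\mathrm{Tr}\,M^{-1}[M,\hat\sigma(\beta)]=0$. This gives the exact identity

$$Q\det M=\det M\;\mathrm{Tr}(M^{-1}\hat v),\qquad v=[\sigma(\beta),a]=[\sigma(\beta),\sigma(\alpha)]-D\big(\sigma(\beta)^2\big). \tag{13}$$

The words in $v$ contain no letter $Z$, and there is no explicit factor of $N$. So $Q_1$ acts on $\mathcal E$ by inserting the single open string $v$, and no closed string is produced. The projector $\Pi$ replaces $v$ by its orthogonal projection onto $V$.

That projection sends $\sigma(y)\sigma(y')$ to $\sigma(yy')$. Since $D/\sqrt n$ is an isometry, it also sends $D(\sigma(y)\sigma(y'))$ to $D\sigma(yy')$. Hence

$$v\ \longmapsto\ \sigma([\beta,\alpha])-D\sigma(\beta^2)=Q'a ,$$

where the last equality uses that $Q'$ anticommutes with $D$. We conclude that $q\mathcal E=Q'\mathcal E$.

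The matrix of $Q'$ in the basis $e_k$ is real, so comparing coefficients gives

$$j^{-1}qj=(-1)^FQ'^\dagger,\qquad j^{-1}(q+q^\dagger)^2j=H_p. \tag{14}$$

The same holds in the presence of gravitons, because $Q$ is a derivation that annihilates them.

### 5.2 Dressing by massive strings

We now remove the massive components by one step of degenerate perturbation theory. Let $f\in\mathcal K$. The coefficient of $\sqrt N$ in $Q^2\iota_Nf=0$ and in $(Q^\dagger)^2\iota_Nf=0$ gives

$$Q_0Q_1f=0,\qquad Q_0^\dagger S_1f=0 .$$

For $g\in\mathcal K$, Eqs. (5) and (7) give

$$\langle g,S_1f\rangle=\lim_{N\to\infty}\langle\iota_Ng,Q^\dagger\iota_Nf\rangle=\lim_{N\to\infty}\langle Q\iota_Ng,\iota_Nf\rangle=\langle qg,f\rangle .$$

Thus $\Pi S_1f=q^\dagger f$. By (8) there are unique $h_1\in\mathrm{im}\,Q_0^\dagger$ and $h_2\in\mathrm{im}\,Q_0$ with

$$Q_1f=qf+Q_0h_1,\qquad S_1f=q^\dagger f+Q_0^\dagger h_2 .$$

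Set $\tilde f=f-N^{-1/2}(h_1+h_2)$. Since $Q_0h_2=0$ and $Q_0^\dagger h_1=0$, Eq. (7) yields

$$Q\iota_N\tilde f=\iota_Nqf+O(N^{-1/2}),\qquad Q^\dagger\iota_N\tilde f=\iota_Nq^\dagger f+O(N^{-1/2}).$$

With (14), this proves part 2.

The Hermitian operator $q+q^\dagger$ acts within finite-dimensional spaces. For part 3 it is therefore enough to take $(q+q^\dagger)f=\kappa f$. Then

$$\|(Q+Q^\dagger-\kappa)\,\iota_N\tilde f\|=O(N^{-1/2}). \tag{15}$$

Now $H_N=(Q+Q^\dagger)^2$, and $|e^{-its^2}-e^{-it\kappa^2}|\le c(1+|t|)|s-\kappa|$ for all real $s$. The spectral theorem gives part 3 for the dressed state. Removing the dressing costs only $O(N^{-1/2})$, by unitarity.

For part 4, choose an orthonormal basis of the eigenspace with $\kappa=\pm\sqrt E$. By part 1 and (15), the dressed states span a $k$-dimensional space on which

$$\|(\sqrt{H_N}-\sqrt E)\psi\|\le cN^{-1/2}\|\psi\|.$$

The min–max principle then gives $k$ eigenvalues. The degrees follow from (11), because each open string removes one $Z$ from the determinants and each $D$ adds one $\theta_3$. The dressing preserves them. ∎

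### 5.3 Examples

**One brane.** For $p=1$ we have $H_p=0$, so all light states are stationary in the limit. The value $(J-1)g_s/\pi$ given in [1] for the string $Y^J$ is an expectation value in the undressed state. Massive strings have energy of order $N$, so a dressing of size $N^{-1/2}$ changes such a value at order one. Here it cancels it.

**The rank of the gauge group.** For $p\ge2$, the Konishi multiplet of the emergent theory has $H_p=6p$. It gives $U(N)$ operators of dimension $pN+O(1)$ with one-loop anomalous dimension

$$\frac{3g_{YM}^2\,p}{4\pi^2}\left(1+O(N^{-1/2})\right).$$

The Chan–Paton factor thus appears in a true eigenvalue.

**Non-graviton states.** Any one-loop BPS state of the $U(p)$ theory gives, by (15), a $U(N)$ state with $\langle H_N\rangle=O(1/N)$. For $p=2$ this includes the non-graviton state of [15]. We do not claim that its image is exactly BPS.

## 6 String exchange outside the sector

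One might expect Theorem 1 to hold for all light strings. It does not. In the $so(6)$ sector the letters are $X,Y,Z,\bar X,\bar Y,\bar Z$. In the normalization (2), the one-loop operator of [16] is a sum over pairs of letters,

$$H=-\sum_{i<j}(\mathbf T_i\cdot\mathbf T_j)\left(1-P_{ij}+\tfrac12K_{ij}\right). \tag{16}$$

Here $\mathbf T_i$ is the adjoint action on letter $i$ of generators with $\sum_A T^A_{kl}T^A_{mn}=\delta_{kn}\delta_{lm}$. The operator $P$ exchanges flavours. In terms of the six real scalars, $K(\Phi_I\otimes\Phi_J)=\delta_{IJ}\sum_L\Phi_L\otimes\Phi_L$.

Consider the orthonormal states

$$f=\frac1p\,\mathrm{tr}B_{YY}\;\mathrm{tr}B_{\bar Y\bar Y},\qquad g=\frac1p\,\mathrm{tr}B_{XX}\;\mathrm{tr}B_{\bar X\bar X}.$$

By Sec. 4, $B_{YY}$ is a mode of an emergent scalar. The other three strings are its images under the $SO(4)$ that rotates the branes. Their traces lie in the $U(1)$ multiplet, which is free in $\mathcal N=4$ Yang–Mills theory. That theory therefore predicts no transition from $f$ to $g$.

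**Theorem 2.** *For every $p\ge1$ there is a constant $c$ such that, for $|t|\le1$ and large $N$,*

$$\left|\langle\iota_Ng,e^{-itH}\iota_Nf\rangle+\frac{4it}{13p}\right|\le c\,(t^2+N^{-1/2}).$$

*Proof.* Appendix B constructs states $f_N$ and $g_N$ within $O(N^{-1/2})$ of $\iota_Nf$ and $\iota_Ng$ such that

$$\|Hf_N\|,\ \|Hg_N\|=O(1),\qquad \langle g_N,Hf_N\rangle=\frac4{13p}+O(N^{-1/2}). \tag{17}$$

The spectral theorem gives

$$|\langle g_N,(e^{-itH}-1+itH)f_N\rangle|\le\tfrac12t^2\,\|Hg_N\|\,\|Hf_N\|.$$

Since $\langle g_N,f_N\rangle=O(N^{-1/2})$, the claim follows. ∎

In this process the two strings join into one massive string, which then splits. The amplitude is of order $g_{YM}^2$, the same order as the Yang–Mills interactions.

## 7 Conclusion

In the 1/16-BPS sector, the light strings on $p$ coincident maximal giants have the states, the inner product and the complete one-loop interactions of $U(p)$ $\mathcal N=4$ Yang–Mills theory. Outside that sector, massive strings contribute at the same order and the equivalence fails. It is natural to regard the amplitude of Theorem 2 as a weak-coupling counterpart of the Born–Infeld $F^4$ interaction, but we have not shown this.

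Our results hold at one loop, for fixed $p$ and fixed excitations. They do not cover smaller giants or giants in $AdS_5$. Nor do they say that the states constructed here exhaust the low-lying spectrum at their charges.

## Appendix A: The large $N$ inner product

We prove (5). The auxiliary matrix integral is that of [14].

**Integrating out the determinants.** Use fermions $\chi$ in the ket and $\xi$ in the bra, and contract all letters by Wick's theorem. Contracting the two exponentials with each other gives

$$e^{-\mathrm{tr}(\bar\chi\xi)(\bar\xi\chi)}=\int d\rho\;e^{-\mathrm{tr}\,\rho^\dagger\rho+\bar\chi\rho\xi-\bar\xi\rho^\dagger\chi},$$

where $\rho$ is a complex $p\times p$ matrix.

A letter in a word may contract with a letter in a word on the other side. A letter $Z$ may instead contract with the opposite exponential, which replaces it by a fermion bilinear. Let $s$ be the number of these replacements.

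The fermion integral is now Gaussian. Its only propagators join $\chi$ to $\bar\xi$ and $\xi$ to $\bar\chi$. They equal $(\rho^\dagger)^{-1}$ and $\rho^{-1}$ up to sign. After normalization, $\rho$ has probability density proportional to

$$\det(\rho^\dagger\rho)^Ne^{-\mathrm{tr}\,\rho^\dagger\rho}.$$

Thus $\rho=U(\rho^\dagger\rho)^{1/2}$, where $U$ is Haar distributed and $\rho^\dagger\rho$ is an independent Wishart matrix with $N+p$ degrees of freedom. In every fixed moment, $\rho^\dagger\rho/N=1+O(N^{-1/2})$. The fixed negative moments of $\det(\rho^\dagger\rho/N)$ are ratios of gamma functions and stay bounded. Hence $\sqrt N\rho^{-1}=U^{-1}+O(N^{-1/2})$ in every fixed moment.

**Counting powers of $N$.** There are finitely many diagrams. Let the bra and ket together contain $\ell$ letters in words and $w$ open strings. Call each summed $U(N)$ index between neighbouring factors a *corner*. There are $\ell+w$ corners.

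The normalization of the words gives $N^{-\ell/2}$. The $w+s$ fermion propagators give $N^{-(w+s)/2}$. So a diagram with $L$ index loops is of order

$$N^{L-(\ell+w)/2-s/2}.$$

A loop with only one corner requires the two factors at that corner to contract with each other. They would have to be $\bar\chi\xi$ or $\bar\xi\chi$. This happens only when an open word begins or ends with a replaced $Z$, which is impossible for reduced words. Hence $L\le(\ell+w)/2$. A diagram is $O(N^{-1/2})$ unless $s=0$ and every loop has exactly two corners.

**The leading diagrams.** In these diagrams each loop joins one ket corner to one bra corner. Neighbouring factors therefore contract with neighbouring factors, and each string contracts in order with a single string on the other side.

For closed strings this gives the sum over cyclic rotations. For open strings, fix the signs by contracting the Chan–Paton indices with source matrices $\eta,\eta'$ that have the parities of the words. A pair of open strings then contributes

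$$N\langle W',W\rangle\,\mathrm{tr}\big((\rho^\dagger)^{-1}\eta'^\dagger\rho^{-1}\eta\big)=\langle W',W\rangle\,\mathrm{tr}(\eta'^\dagger U^{-1}\eta U)+O(N^{-1/2}).$$

The sum over pairings is the Fock inner product with the ket rotated by $U$. The Haar average over $U$ gives $\Pi_G$. ∎

## Appendix B: The scattering amplitude

We prove (17). A polynomial in the unnormalized strings $b_W$ will stand for its image under (4), and $O(N^k)$ refers to the norm. By (5), a monomial in reduced words with $\ell$ letters is $O(N^{\ell/2})$.

**The action of $H$.** On such a monomial, three kinds of pair contribute to (16). Two $Z$'s from the determinants give zero.

(a) *Two letters of one word.* Neighbouring letters give a term $N(1-P+\frac12K)$ acting on the word. All other terms have $\ell$ letters and coefficients independent of $N$.

(b) *Letters of different words.* These terms have $\ell$ letters. For the letters $\Phi_I,\Phi_J$ in $\mathrm{tr}\,b_{u\Phi_Iv}\;\mathrm{tr}\,b_{u'\Phi_Jv'}$, Eq. (16) gives

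$$\begin{aligned}&-\mathrm{tr}\big(b_{uv'}b_{u'[\Phi_J,\Phi_I]v}+b_{u[\Phi_I,\Phi_J]v'}b_{u'v}\big)\\&+\delta_{IJ}\sum_L\mathrm{tr}\big(b_{u\Phi_Lv'}b_{u'\Phi_Lv}-\tfrac12b_{uv'}b_{u'\Phi_L\Phi_Lv}-\tfrac12b_{u\Phi_L\Phi_Lv'}b_{u'v}\big).\end{aligned} \tag{18}$$

The same words appear for other contractions of the Chan–Paton indices.

(c) *A letter and a $Z$ from the determinants.* This is (18) with the second string equal to $\mathrm{tr}\,b_Z$. These terms have $\ell+1$ letters.

The reduction (6) deletes one letter at each step, and it produces a factor $N$ only from $b_Z$. A word containing a letter other than $Z$ never reduces to $Z$. In each term below, at most one open word is a nonempty power of $Z$. So a factor $b_Z$ enhances a term by at most $\sqrt N$ over its letter count, and nothing else enhances it.

It follows that the leading term of $H$ is $NH_0$, acting on one word at a time. Here $H_0$ is the sum of $1-P+\frac12K$ over neighbours, with non-reduced words dropped, plus the number of ends occupied by $\bar Z$. The last piece comes from the factor $b_Z$ in (c). This is the open chain of [17].

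**The dressing.** Put

$$\mathcal O_0=\mathrm{tr}\,b_{YY}\,\mathrm{tr}\,b_{\bar Y\bar Y},\qquad \mathcal O_1=\mathrm{tr}(b_\emptyset b_{YZY})\,\mathrm{tr}\,b_{\bar Y\bar Y}+(Y\leftrightarrow\bar Y).$$

On $\mathrm{tr}\,b_{YY}$, rule (a) gives zero and rule (c) gives $\mathrm{tr}(b_\emptyset\, b_{2YZY-ZYY-YYZ})$. Adding the terms of (b) that contain $b_Z$, we find

$$H\mathcal O_0=2\mathcal O_1+N\,\mathrm{tr}\,b_{Y\bar Z\bar Y+\bar Y\bar ZY}+O(N^2),\qquad H\mathcal O_1=2N\mathcal O_1+O(N^3).$$

For a symmetric tensor $\tau$ on the four real directions in $X$ and $Y$, define

$$M_\tau=\tau^{IJ}\Phi_I\bar Z\Phi_J,\qquad L_\tau=\tau^{IJ}(\bar Z\Phi_I\Phi_J+\Phi_I\Phi_J\bar Z),\qquad W_0=\bar ZZ\bar Z .$$

Let $\epsilon$ be the traceless tensor equal to $+1$ on the $Y$ plane and $-1$ on the $X$ plane. Then $Y\bar Z\bar Y+\bar Y\bar ZY=\frac12(M_\epsilon+M_1)$. The chain acts by

$$H_0M_\tau=2M_\tau-L_\tau,\qquad H_0L_\epsilon=2L_\epsilon-2M_\epsilon,$$

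$$H_0L_1=4L_1-2M_1+4W_0,\qquad H_0W_0=5W_0+\tfrac12L_1 .$$

The equation $H_0r=\frac12(M_\epsilon+M_1)$ is therefore solved by

$$r=\tfrac12\left(M_\epsilon+\tfrac12L_\epsilon\right)+\tfrac1{52}\left(18M_1+5L_1-4W_0\right).$$

Since $H\,\mathrm{tr}\,b_r=N\,\mathrm{tr}\,b_{H_0r}+O(N^2)$, the state

$$f_N=\frac1{pN^2}\left(\mathcal O_0-\frac1N\mathcal O_1-\mathrm{tr}\,b_r\right)$$

satisfies $f_N=\iota_Nf+O(N^{-1/2})$ and $Hf_N=O(1)$. Define $g_N$ by exchanging $X$ and $Y$.

**The matrix element.** By (5), only the terms of $Hf_N$ made of the two words $XX$ and $\bar X\bar X$ contribute in the limit. One application of $H$ creates at most two letters $X$ or $\bar X$, so $\mathcal O_0$ and $\mathcal O_1$ cannot produce them.

From $\mathrm{tr}\,b_r$, four letters arise only by rule (c). The required words come from the first $K$ term of (18), acting on $X\bar Z\bar X$ or $\bar X\bar ZX$. Each of these gives $\mathrm{tr}(b_{XX}b_{\bar X\bar X})$ once. Each occurs in $r$ with coefficient

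$$-\frac12+\frac{18}{52}=-\frac2{13}.$$

Thus $Hf_N$ contains $\frac4{13p}\,\mathrm{tr}(B_{XX}B_{\bar X\bar X})$. Since $\langle g,\mathrm{tr}(B_{XX}B_{\bar X\bar X})\rangle=1$, Eq. (17) follows. ∎
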